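\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ts}{\otimes}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Staircase vanishing theorems for nef and bounded vector bundles}
\author{Claude}
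\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Koszul complexes built from powers of the curvature form, we prove a vanishing theorem for $S^kE\ts(\det E)^u\ts L^m$ when $E$ is bounded by $L$ in the nef sense. The complement of a staircase takes the place of the quadrilateral of Liu and Yang, and examples show that no point of the staircase can be added. We reach the staircase for bounded bundles of rank at most four and, for twists by $\det E$, for nef bundles of every rank. For bounded bundles of rank $r\geq5$ we reach it up to $r-1$ rectangles whose sizes depend neither on $k$ nor on the dimension. These rectangles cannot be removed altogether.
\end{abstract}

\maketitle

\section{Introduction}

The extension of the Kodaira--Akizuki--Nakano theorem to symmetric powers of positive vector bundles has been studied by Le Potier, Sommese, Demailly, Manivel, Laytimi and Nahm, and Liu and Yang, among others (\cite{Le,So,D0,D1,M,LN1,LN2,LN3,LY}). Throughout, $X$ is a complex projective manifold of dimension $n$, $E$ is a holomorphic vector bundle of rank $r$ on $X$, and $k\geq1$ unless stated otherwise. We describe a bidegree $(p,q)$ by
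\[
c=\min\{n-p,\,n-q\},\qquad s=p+q-n .
\]
The following statement collects the earlier algebraic results closest to ours.

\begin{theorem}\label{known}
Let $E$ be nef, $L$ ample and $m\geq1$. Then
\[H^{p,q}(X,S^kE\ts(\det E)^m\ts L)=0\]
in each of the following cases:
\begin{enumerate}
\item $s>k(r-1)$ \textup{(Le Potier \cite{Le}, Sommese \cite{So})};
\item $n-p<m$ and $s>0$ \textup{(Manivel \cite[Corollary B]{M})};
\item $c<\binom{\delta+1}{2}$ and $s>k(\delta-1)$ for some integer $\delta\geq1$ \textup{(Laytimi--Nahm \cite{LN1}, \cite[Theorem 1.2]{LN3})}.
\end{enumerate}
\end{theorem}

Demailly \cite{D0} suggested that $n-p$ could be replaced by $c$ in statements such as (2); for this problem see \cite{LN2}. Conditions (1) and (3) gain nothing from a large $m$, and (2) gains nothing from a large $s$.

Liu and Yang used the Bochner formula to trade one of these against the other. They call $E$ \emph{$(\eps_1,\eps_2)$-bounded} by an ample line bundle $L$ if $L$ has a positive curvature form $\omega_L$ and $E$ has a Hermitian metric whose curvature lies between $\eps_1\omega_L\ts Id_E$ and $\eps_2\omega_L\ts Id_E$ in the sense of Griffiths. The bound is \emph{strict} when $\eps_1<\eps_2$. In our coordinates their main vanishing result reads as follows.

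\begin{theorem}[{\cite[Theorem 1.4]{LY}}]\label{LYthm}
Let $E$ be strictly $(\eps_1,\eps_2)$-bounded by $L$, and suppose that
\[\mu:=\frac{m+(r+k)\eps_1}{\eps_2-\eps_1}>0 .\]
Then $H^{p,q}(X,S^kE\ts\det E\ts L^m)=0$ if $s>0$ and $\mu s\geq(r+k)c$.
\end{theorem}

These pairs $(p,q)$ fill a \textbf{quadrilateral}. In this paper we show that the boundary of the vanishing region is governed by a \textbf{staircase}. We need no curvature hypothesis.

\begin{definition}\label{numbounded}
Let $L$ be ample and let $\eps_1\leq\eps_2$ be real numbers. We say that $E$ is \emph{numerically $(\eps_1,\eps_2)$-bounded} by $L$ if the twisted bundles $E\la-\eps_1L\ra$ and $E^*\la\eps_2L\ra$ are nef.
\end{definition}

Bounded bundles are numerically bounded with the same constants. The converse fails, since a nef bundle (\cite{DPS}), and even an ample one (\cite{DX}), need not be Griffiths-semi-positive.

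Our main result is the following. We write $x^+=\max\{x,0\}$.

\begin{theorem}\label{main}
Let $E$ be numerically $(\eps_1,\eps_2)$-bounded by $L$. Let $u\geq1$, $v\geq0$ and $m$ be integers with
\begin{equation}\label{hyp}
m+(ur+k)\eps_1>v(\eps_2-\eps_1),
\end{equation}
and put $N_\delta=u\binom{\delta+1}{2}+v\delta$. Then
\[
H^{p,q}(X,S^kE\ts(\det E)^u\ts L^m)=H^{q,p}(X,S^kE\ts(\det E)^u\ts L^m)=0
\]
if $s>k(r-1)$, or if one of the following holds for some integer $\delta\geq1$:
\begin{enumerate}
\item[(a)] $c<N_\delta$ and $s>k(\delta-1)+v(r-4)^+$;
\item[(b)] $c<N_\delta-\delta r^2/4$ and $s>k(\delta-1)$.
\end{enumerate}
In particular, if $r\leq4$ or $v=0$, these groups vanish whenever $s>0$ and $(c,s)$ lies outside the staircase
\[
\Sigma=\bigcup_{j=1}^{r-1}\big\{(c,s)\ :\ c\geq N_j,\ \ 0<s\leq jk\big\}.
\]
\end{theorem}

Vanishing fails at every point of $\Sigma$, even under the curvature hypothesis.

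\begin{theorem}\label{sharp}
Fix $r\geq2$ and $k,u,v$ as above. Let $0\leq q\leq p\leq n$ satisfy $(c,s)\in\Sigma$ and $p-q\geq n/2$. Then there are a projective $n$-fold $X$, a globally generated bundle $E$ of rank $r$ that is strictly $(0,\eps_2)$-bounded by an ample line bundle $L$, and an integer $m$ satisfying \eqref{hyp}, such that
\[H^{p,q}(X,S^kE\ts(\det E)^u\ts L^m)\neq0.\]
\end{theorem}

For a given point $(c,s)$, the condition $p-q\geq n/2$ only says that $n\geq 2s+4c$.

\begin{center}
\setlength{\unitlength}{0.3cm}
\begin{picture}(29,16)(-2,-3.5)
\put(0,0){\vector(1,0){25}}\put(0,0){\vector(0,1){12}}
\put(25.4,-0.3){$c$}\put(-1.1,11.5){$s$}
\put(0,0){\line(1,2){5.5}}\put(5.9,10.8){\small $\mu s=(r+k)c$}
\linethickness{0.4mm}
\put(4,0){\line(0,1){3}}\put(4,3){\line(1,0){6}}
\put(10,3){\line(0,1){3}}\put(10,6){\line(1,0){8}}
\put(18,6){\line(0,1){3}}\put(18,9){\line(1,0){6.5}}
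\put(3.3,-1.4){\small $N_1$}\put(9.3,-1.4){\small $N_2$}\put(17.3,-1.4){\small $N_3$}
\put(-1.1,2.7){\small $k$}\put(-1.7,5.7){\small $2k$}\put(-1.7,8.7){\small $3k$}
\put(17,2.5){$\Sigma$}\put(7,-3.3){Figure 1 ($r=4$)}
\end{picture}
\end{center}

\begin{remark}\label{compare}
To compare with Theorem \ref{LYthm} in (1) and (2), take $u=1$ and $v=\lceil\mu\rceil-1$.
\begin{enumerate}
\item Since $N_j\geq j(u+v)$, every point of $\Sigma$ satisfies $(u+v)s\leq kc$. So for $r\leq4$, and for $\mu\leq1$ in any rank, vanishing holds as soon as $\lceil\mu\rceil s>kc$. This region already contains the quadrilateral.

\item In every rank, (b) with $\delta=1$ gives vanishing when $s>0$ and $\mu>c+r^2/4$. Thus all groups with $p+q>n$ vanish if
\[\mu>\lfloor(n-1)/2\rfloor+r^2/4,\]
whatever $k$ is. Theorem \ref{LYthm} needs $\mu\geq(r+k)\lfloor(n-1)/2\rfloor$ for this.

\item For $r\geq5$ and $v\geq1$ our answer is incomplete. Taking $\delta=\lceil s/k\rceil$, one sees that the points with $s>0$ left open by Theorems \ref{main} and \ref{sharp} lie in the rectangles
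\[
0<N_\delta-c\leq\delta r^2/4,\qquad 0<s-k(\delta-1)\leq v(r-4),
\]
where $1\leq\delta\leq r-1$. Example \ref{spinor} shows that vanishing can fail there, for every $r\geq5$. The quadrilateral may meet these rectangles, and at such points Theorem \ref{LYthm} can give information that Theorem \ref{main} does not.
\end{enumerate}
\end{remark}

For nef bundles, and so for ample and for globally generated ones, we obtain the optimal condition on $(c,s)$ in every rank.

\begin{theorem}\label{nef}
Let $E$ be nef and $L$ ample, or $E$ ample and $L$ nef, and let $m\geq1$. Then
\[
H^{p,q}(X,S^kE\ts(\det E)^m\ts L)=H^{q,p}(X,S^kE\ts(\det E)^m\ts L)=0
\]
if $s>k(r-1)$, or if for some integer $\delta\geq1$
\begin{equation}\label{nefcond}
c<m\binom{\delta+1}{2}\quad\text{and}\quad s>k(\delta-1).
\end{equation}
Conversely, suppose that $s>0$, that none of these conditions holds, and that $p-q\geq n/2$. Then the first group is nonzero for some $n$-fold $X$, some globally generated $E$ of rank $r$ and some ample $L$.
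\end{theorem}

We claim no novelty for the cases $m=1$ and $\delta=1$ of \eqref{nefcond}, which were discussed above. The new point is that the bounds in parts (2) and (3) of Theorem \ref{known} multiply. By Remark \ref{compare}(1), vanishing holds whenever $ms>kc$. This contains the vanishing statements of \cite[Theorems 1.6 and 1.7]{LY}, which require $(m-1)s\geq(r+k)c$ for globally generated bundles and $(m-1-r-k)s\geq(r+1)(r+k)c$ for nef ones.

\begin{remark}
We use the curvature $\Theta$ of $E$ only as a $\bp$-closed form. The main estimate, Proposition \ref{koszul}, says that the Koszul complex of $\Theta^j$ obeys the bound of Theorem \ref{known}(1) for a bundle of rank $j$. Its proof combines Le Potier's passage to projective bundles with Sommese's argument for tensor products. The complexes $C_j$ of Section 3 are modelled on the Eagon--Northcott complex \cite{EN}. The use of Grassmannians to test optimality follows \cite{D1}.
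\end{remark}

\section{Background material}

We denote by $\pi:\P(E)\to X$ the bundle of one-dimensional quotients of $E$ and by $H$ the tautological quotient line bundle. Pull-back symbols are usually omitted. A line bundle and its class in $N^1(X)_\R$ are denoted by the same letter.

For $\gamma\in N^1(X)_\R$, the twisted bundle $E\la\gamma\ra$ is \emph{nef} if $H+\gamma$ is nef. Nefness passes to pull-backs and quotients, and it implies that $\det E+r\gamma$ is nef. For rational $\gamma$ see \cite[Section 6.2]{L}; the real case follows by adding small ample classes. We will also use that a nef and relatively ample class becomes ample when the pull-back of an ample class is added.

\begin{definition}
A \emph{weighted bundle} $V\{e\}$ is a holomorphic vector bundle $V$ with an integer $e$, its weight. A morphism $V\{e\}\to W\{e'\}$ is a smooth $\bp$-closed form of type $(e'-e,e'-e)$ with values in $\mathrm{Hom}(V,W)$. Morphisms are composed by the wedge product. A \emph{complex} will mean a bounded complex $(C^\bullet,d)$ of direct sums of weighted bundles, with only finitely many summands below any given weight. An ordinary bundle is placed in degree and weight $0$.
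\end{definition}

Forms of even degree commute, so tensor products, symmetric powers and pull-backs of complexes are defined as usual. We write $C\{e\}$ for $C$ with all weights raised by $e$, and $C[h]$ for the usual shift. A two-term complex $[V\{e\}\to W\{e'\}]$ sits in degrees $-1$ and $0$. For $p,q\in\Z$ put
\[
A^{p,q}(X,C)=\bigoplus_i\ \bigoplus_{V\{e\}\subset C^i}A^{p+e,\,q+e-i}(X,V),
\]
where the inner sum is over the summands of $C^i$. This space has the differential of bidegree $(0,1)$ given by
\[\alpha\ts x\mapsto\bp\alpha\ts x+(-1)^{\deg\alpha}\alpha\wedge dx\]
for a local holomorphic section $x$. Let $H^{p,q}(X,C)$ be its cohomology, and let
\[\Top(X,C)=\sup\{p+q: H^{p,q}(X,C)\neq0\}.\]
Then $H^{p,q}(X,C\{e\}[h])=H^{p+e,q+e+h}(X,C)$. We record four elementary facts, in which $D$ is an arbitrary complex.

\smallskip\noindent
\textbf{(A)} A subcomplex of $C$ formed by holomorphic subbundles gives a long exact sequence. If $C$ is filtered by such subcomplexes and $H^{p,q}(X,C\ts D)\neq0$, then the same holds for some graded piece of $C$. Infinite filtrations cause no difficulty, because only finitely many summands contribute for a fixed $p$. Filtering $D$ by degree, we see that $C\ts D$ has no cohomology if $C$ is an exact sequence of holomorphic bundles of one weight. This applies to $S^e[V\xrightarrow{\sim}V]$ for $e\geq1$.

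\smallskip\noindent
\textbf{(B)} Suppose that $\phi,\phi':V\{-j\}\to W$ satisfy $\phi-\phi'=\bp\beta$. Then $1+\beta$ identifies the sheaves of forms with values in the corresponding two-term complexes, as differential graded modules over the smooth forms. Hence $H^{p,q}(X,S^d[V\{-j\}\to W]\ts D)$ is the same for $\phi$ and $\phi'$.

\smallskip\noindent
\textbf{(C)} We say that $C$ has \emph{order} $\geq N$ if $e\geq N$ and $e-i\geq N$ for every summand $V\{e\}$ of every $C^i$. Orders add under tensor products. If $C$ has order $\geq N$ and $c<N$, then $A^{p,q}(X,C)=0$.

\smallskip\noindent
\textbf{(D)} Pull-back of forms gives isomorphisms
\begin{align*}
H^{p,q}(X,E\ts D)&\cong H^{p,q}(\P(E),H\ts D),\\
\bigoplus_{e=0}^{r-1}H^{p-e,q-e}(X,D)&\cong H^{p,q}(\P(E),D).
\end{align*}
The first uses the map $E\to H$, and the second uses the powers of a curvature form of $H$. When $D$ is a vector bundle, these are the isomorphisms of Le Potier \cite{Le} and of Leray--Hirsch. The general case follows by filtering $D$ by degree.

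\begin{definition}
Let $\ell\in\Z$ and $\eta\in N^1(X)_\R$. A complex $D$ on $X$ has \emph{amplitude $(\ell,\eta)$} if
\[\Top(Y,D\ts M)\leq\dim Y+\ell\]
for every morphism $Y\to X$ from a projective manifold and every line bundle $M$ on $Y$ with $M-\eta$ ample. We write $C\preceq(\ell,\eta)$ if $C\ts D$ has amplitude $(\ell+\ell',\eta+\eta')$ whenever $D$ has amplitude $(\ell',\eta')$.
\end{definition}

Amplitude is preserved by pull-back. The Kodaira--Akizuki--Nakano theorem says that $\sO_X$ has amplitude $(0,0)$, so $C\preceq(\ell,\eta)$ implies that $C$ has amplitude $(\ell,\eta)$.

The bounds $\preceq$ add under tensor products. They pass to direct summands and, by (A), from the graded pieces of a filtration to the whole complex. They persist when $\ell$ is increased or a nef class is added to $\eta$. If $C\preceq(\ell,\eta)$ and $B$ is a line bundle, then
\begin{equation}\label{shift}
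(C\ts B)\{e\}[h]\preceq(\ell-2e-h,\ \eta-B).
\end{equation}

\begin{lemma}\label{LP}
If $E\la\gamma\ra$ is nef, then $S^kE\preceq(k(r-1),k\gamma)$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Let $D$ have amplitude $(\ell',\eta')$ and let $M-\gamma-\eta'$ be ample on $Y$. Then $H+M-\eta'$ is ample on the projective bundle of $E$ over $Y$, which has dimension $\dim Y+r-1$. So $E\preceq(r-1,\gamma)$ by (D). Finally, $S^kE$ is a direct summand of $E^{\ts k}$.
\end{proof}

The Chern curvature $\Theta_F$ of any Hermitian metric on a bundle $F$ is a morphism $F\{-1\}\to F$. Its Dolbeault class is the Atiyah class, which does not depend on the metric and commutes with holomorphic bundle maps. The next lemma extends Le Potier's isomorphism to all positive powers of $H$.

\begin{lemma}\label{blowup}
Let $F\neq0$ be a vector bundle on $Y$, let $P=\P(F)$, and put $J=[\sO_P\{-1\}\xrightarrow{\Theta_H}\sO_P]$. There is a homomorphism of differential graded algebras
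\[
\rho:A^{\bullet,\bullet}\big(Y,S^\bullet[F\{-1\}\xrightarrow{\Theta_F}F]\big)\to
A^{\bullet,\bullet}\big(P,S^\bullet[H\{-1\}\xrightarrow{\Theta_H}H]\big),
\]
defined locally over $Y$, which extends the pull-back of forms and the quotient map $F\to H$ in degree $0$. For $e\geq1$ and every complex $D$ on $Y$ it induces isomorphisms
\[
H^{p,q}(Y,S^e[F\{-1\}\to F]\ts D)\cong H^{p,q}(P,J\ts H^e\ts D).
\]
\end{lemma}

\begin{proof}
Let $T$ be the total space of $F^*$. The holomorphic $p$-forms on $T$ that are homogeneous of degree $e$ along the fibres form a vector bundle $W^p_e$ on $Y$. It is filtered with graded pieces
\[\Omega_Y^{p-i}\ts\Lambda^iF\ts S^{e-i}F.\]
A local holomorphic section $x$ of $F$ is a function on $T$. If $\nabla$ is the Chern connection, the $(1,0)$-form $\tilde x=\nabla x-\partial x$ on $T$ is $\sO_Y$-linear in $x$ and satisfies $\bp\tilde x=\Theta_Fx$. The forms $\tilde x$ split the filtration smoothly. They therefore identify $A^{p,\bullet}(Y,S^e[F\{-1\}\to F])$ with the Dolbeault complex of $W^p_e$, compatibly with products.

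The same construction for the total space $T'$ of $H^*$ gives bundles $W'^p_e$ on $P$. Note that $S^e[H\{-1\}\to H]=J\ts H^e$ for $e\geq1$. We define $\rho$ as the pull-back of forms by the natural map $T'\to T$.

This map is an isomorphism off the zero sections, and a homogeneous form of degree $e\geq1$ extends across the zero section of $T'$. Hence $W'^p_e$ has a compatible filtration with graded pieces
\[\Omega_Y^{p-i}\ts\Lambda^iF\ts H^{e-i},\qquad 0\leq i\leq\rank F.\]
Since $e-i>-\rank F$, the bundle $H^{e-i}$ has no higher direct images, and its direct image is $S^{e-i}F$ (zero if $e<i$). So $W^p_e\to R\pi_*W'^p_e$ is an isomorphism. This proves the assertion when $D$ is a vector bundle. In general we filter $D$ by degree.
\end{proof}

\section{Vanishing theorems for numerically bounded vector bundles}

In this section $r\geq2$, since for $r=1$ our vanishing statements reduce to the Kodaira--Akizuki--Nakano theorem. We fix classes $\gamma,\gamma'$ such that $E\la\gamma\ra$ and $E^*\la\gamma'\ra$ are nef, and put
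\[
\Delta=\det E+r\gamma,\qquad \Delta'=\det E^*+r\gamma',\qquad \lambda=\gamma+\gamma'.
\]
The classes $\Delta$ and $\Delta'$ are nef, and so is $\lambda$, because $\Delta+\Delta'=r\lambda$.

Let $\Theta$ be the curvature of any Hermitian metric on $E$. Its $j$-th power is a $(j,j)$-form with values in $E\ts E^*$. Let $\psi_j$ be left multiplication by $\Theta^j$ in the algebra $S^\bullet E\ts\Lambda^\bullet E^*$. For $j\geq1$ and $k\geq0$ we define the \emph{Koszul complex} $K_j(E,k)$ by
\[
K_j(E,k)^a=(S^{k+a}E\ts\Lambda^aE^*)\{ja\},\qquad 0\leq a\leq r,
\]
with differential $\psi_j$. It has order $\geq0$.

To estimate it, we consider for a subbundle $F\subset E$ and $j\geq 0$ the complex
\[B_j^d(F)=S^d\big[F\{-j\}\xrightarrow{\ \Theta_F^j\ }E\big].\]
The isomorphisms $\Lambda^aE^*\cong\Lambda^{r-a}E\ts\det E^*$ give
\begin{equation}\label{KB}
K_j(E,k)\cong\big(B_j^{k+r}(E)\ts\det E^*\big)\{jr\}[-r].
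\end{equation}

\begin{lemma}\label{step}
Let $0\neq F\subset E$ be a subbundle over a projective manifold $Y$, and let $j,d\geq1$. On $P=\P(F)$ put $F'=\ker(F\to H)$. For every complex $D$ on $Y$, the number $\Top(Y,B_j^d(F)\ts D)$ is at most
\[
\max\big\{\Top(Y,B_{j-1}^d(F)\ts D),\ \ 2j-1+\Top(P,H\ts B_{j-1}^{d-1}(F')\ts D)\big\}.
\]
\end{lemma}

\begin{proof}
Consider the complex
\[
U=\big[F\{-j\}\oplus F\{1-j\}\to F\{1-j\}\oplus E\big],\quad
(x,y)\mapsto(\Theta_Fx-y,\ \Theta_F^{j-1}y).
\]
Make the substitutions $(x,y)\mapsto(x,\Theta_Fx-y)$ in the source and $(z,w)\mapsto(z,w+\Theta_F^{j-1}z)$ in the target. They split $U$ as the sum of $[F\{-j\}\to E]$ and the identity complex of $F\{1-j\}$. By (A), we may replace $B_j^d(F)$ by $S^dU$.

Now $U$ has the subcomplex $U_1=[F\{-1\}\xrightarrow{\Theta_F}F]\{1-j\}$, with quotient $U_2=[F\{1-j\}\to E]$. This gives an exact sequence
\begin{equation}\label{ideal}
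0\to I\to S^dU\to B^d_{j-1}(F)\to0,
\end{equation}
in which $I$ is filtered with graded pieces $S^eU_1\ts S^{d-e}U_2$, $e\geq1$.

On $P$, write $\bar y$ for the image in $H$ of $y\in F$, and consider
\[
U'=\big[H\{-j\}\oplus F\{1-j\}\to H\{1-j\}\oplus E\big],\quad
(x,y)\mapsto(\Theta_Hx-\bar y,\ \Theta_F^{j-1}y).
\]
Let $I'$ be the kernel of $S^dU'\to S^dU_2$. The map $\rho$ of Lemma \ref{blowup} on $U_1$ and the pull-back on $U_2$ together commute with the differentials, because $\rho$ is the quotient map in degree $0$. They induce a filtered map from forms with values in $I\ts D$ to forms with values in $I'\ts D$. By Lemma \ref{blowup} it is a quasi-isomorphism on each graded piece. Hence
\[H^{p,q}(Y,I\ts D)\cong H^{p,q}(P,I'\ts D).\]

Since $H$ has rank one,
\[
I'=J\ts H\{1-j\}\ts S^{d-1}\big[F\{1-j\}\to H\{1-j\}\oplus E\big].
\]
The last two-term complex contains $[F'\{1-j\}\to E]$, and the quotient is $[H\xrightarrow{\sim}H]\{1-j\}$. By (A), we may replace it by this subcomplex. The differential of the subcomplex is the restriction of $\Theta_F^{j-1}$ to $F'$. By naturality of the Atiyah class, it is cohomologous to $\Theta_{F'}^{j-1}$ as a $\mathrm{Hom}(F',E)$-valued form. So by (B) we may replace $I'$ by
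\[J\ts H\{1-j\}\ts B_{j-1}^{d-1}(F').\]
The weight $1-j$ raises $\Top$ by $2j-2$. The factor $J$, whose graded pieces are $\sO$ and $\sO\{-1\}[1]$, raises it by at most $1$. The lemma now follows from \eqref{ideal}.
\end{proof}

\begin{proposition}\label{koszul}
For $j\geq1$ and $k\geq0$,
\[K_j(E,k)\preceq\big(k(j-1),\ \Delta+k\gamma\big).\]
The same holds for $E^*$, with $\Delta'$ and $\gamma'$.
\end{proposition}

\begin{proof}
Put $d=k+r$. By \eqref{KB} and \eqref{shift}, it suffices to show that
\[B_j^d(E)\preceq(jr+d(j-1),\ d\gamma).\]
Let $D$ have amplitude $(\ell',\eta')$, and let $M-d\gamma-\eta'$ be ample on $Y$.

Let $Y_i\to Y$ be the bundle of flags $E\supset F_1\supset\dots\supset F_i$ with $F_t$ of corank $t$, and put $Q=E/F_i$. Starting from $F=E$, apply Lemma \ref{step} repeatedly until the lower index or the subbundle is zero. Suppose that the second alternative is taken $i$ times, so $i\leq\min\{j,r\}$. These steps contribute at most
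\[(2j-1)+(2j-3)+\dots+(2j-2i+1)=i(2j-i).\]
We end on $Y_i$ with the product $\det Q$ of the tautological line bundles, and with $S^{d-i}[F_i\to E]$, which is the Koszul resolution of $S^{d-i}Q$. For $i=0$ this is exact. Therefore
\[
\Top(Y,B_j^d(E)\ts D\ts M)\leq\max_{1\leq i\leq\min\{j,r\}}\big\{i(2j-i)+\Top(Y_i,R_i)\big\},
\]
where $R_i=S^{d-i}Q\ts D\ts\det Q\ts M$.

The complex $R_i$ is pulled back from the Grassmann bundle $Y_i'\to Y$ of rank $i$ quotients of $E$. The map $Y_i\to Y_i'$ is a tower of projective bundles of relative dimension $\binom i2$. By (D),
\[\Top(Y_i,R_i)=i(i-1)+\Top(Y_i',R_i).\]
On $Y_i'$ the twisted bundle $Q\la\gamma\ra$ is nef, and the class
\[\det Q+M-(d-i)\gamma-\eta'=(\det Q+i\gamma)+(M-d\gamma-\eta')\]
is ample. Lemma \ref{LP}, applied to $Q$, gives
\[\Top(Y_i',R_i)\leq\dim Y+i(r-i)+(d-i)(i-1)+\ell'.\]
Finally,
\begin{multline*}
i(2j-i)+i(i-1)+i(r-i)+(d-i)(i-1)\\
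=jr+d(j-1)-(j-i)(r+d-2i),
\end{multline*}
and the last product is nonnegative because $i\leq j$ and $i\leq r\leq d$.
\end{proof}

For $j=1$ we need a slightly better bound on a product with $S^iE^*$ than Lemma \ref{LP} would give.

\begin{lemma}\label{one}
For $k,i\geq0$,
\[K_1(E,k+i)\ts S^iE^*\preceq\big(i(r-2),\ \Delta+k\gamma+i\lambda\big).\]
\end{lemma}

\begin{proof}
Let $D$ have amplitude $(\ell',\eta')$, and let $M-\Delta-k\gamma-i\lambda-\eta'$ be ample on $Y$. Let $P$ be the projective bundle of $E$ over $Y$, and put $F=\ker(E\to H)$. On $P$ the bundle $S^iE^*$ is filtered with graded pieces $H^{b-i}\ts S^bF^*$, $0\leq b\leq i$. By \eqref{KB} and Lemma \ref{blowup},
\begin{multline*}
\Top(Y,K_1(E,k+i)\ts S^iE^*\ts D\ts M)\\
\leq1-r+\max_b\,\Top(P,S^bF^*\ts D\ts H^{k+r+b}\ts\det E^*\ts M).
\end{multline*}
The quotient $F^*\la\gamma'\ra$ of $E^*\la\gamma'\ra$ is nef of rank $r-1$. Moreover
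\begin{multline*}
(k+r+b)H-\det E+M-b\gamma'-\eta'\\
=(k+r+b)(H+\gamma)+(M-\Delta-k\gamma-b\lambda-\eta')
\end{multline*}
is ample. By Lemma \ref{LP}, the maximum is at most $\dim Y+r-1+i(r-2)+\ell'$.
\end{proof}

We now use the Koszul complexes to pass from $S^kE$ to a complex of large order. Fix $\delta\geq1$ and $k,v\geq0$. For $a,i\geq0$ put
\[V^{a,i}=S^{k+a+i}E\ts\Lambda^aE^*\ts S^iE^*.\]
Let $\kappa:V^{a,i}\to V^{a+1,i-1}$ be the de Rham differential of $\Lambda^\bullet E^*\ts S^\bullet E^*$. It is exact for each fixed $a+i>0$. The operators $\psi_t$ map $V^{a,i}$ to $V^{a+1,i}\{t\}$. All of $\kappa,\psi_1,\psi_2,\dots$ anticommute and have square zero.

Let $y_1,\dots,y_\delta$ be commuting variables. For $\nu\in\Z^\delta$ put $|\nu|=\sum\nu_t$ and $e(\nu)=\delta v+\sum t\nu_t$. Consider
\[
\bigoplus_{0\leq i\leq v,\ \ |\nu|=a+i-v}V^{a,i}\{e(\nu)\}\,y^\nu,\qquad d=\kappa+\sum_{t=1}^\delta y_t\psi_t,
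\]
with $V^{a,i}$ in degree $a$. For $0\leq j\leq\delta$, let $C_j$ be the subquotient given by
\[\nu_t\leq0\ \text{ for }t\leq j,\qquad \nu_t\geq1\ \text{ for }t>j.\]
For $1\leq j\leq\delta$, let $Z_j$ be given by the same conditions for $t\neq j$, with $\nu_j$ arbitrary. On $Z_j$ we have
\begin{equation}\label{weight}
e(\nu)=(\delta-j)v+j(a+i)+\sum_{t\neq j}|t-j|\,|\nu_t|.
\end{equation}
So only finitely many summands lie below a given weight, and we have exact sequences of complexes
\begin{equation}\label{CZC}
0\to C_{j-1}\to Z_j\to C_j\to0 .
\end{equation}
For any complex $D$, their connecting maps compose to a map
\begin{equation}\label{beta}
\beta:H^{p,q}(X,C_\delta\ts D)\to H^{p,q}(X,C_0[\delta]\ts D).
\end{equation}
It is injective if $p+q>\Top(X,Z_j\ts D)$ for all $j$.

\begin{lemma}\label{CZ}
Let $D$ be any complex.
\begin{enumerate}
\item $Z_j\preceq\big(k(\delta-1)+v(r-4)^+,\ \Delta+k\gamma+v\lambda\big)$ for $1\leq j\leq\delta$.
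\item $H^{p,q}(X,S^kE\ts D)$ is a direct summand of $H^{p,q}(X,C_\delta\ts D)$.
\item $C_0[\delta]$ has a subcomplex $C'$ of order $\geq\binom{\delta+1}2+v\delta$ such that $C'\ts D$ and $C_0[\delta]\ts D$ have the same cohomology.
\end{enumerate}
If $v=0$, then $C_\delta=S^kE$ and $C'=C_0[\delta]$.
\end{lemma}

\begin{proof}
(1) Filter $Z_j$ by the integer $\sum_{t\neq j}\nu_t-i$. It is preserved by $y_j\psi_j$ and raised by the other terms of $d$. By \eqref{weight}, the graded pieces are sums of complexes
\[(K_j(E,k+i)\ts S^iE^*)\{e\},\qquad 0\leq i\leq v,\quad e\geq(\delta-j)v+ji\geq\delta i.\]
By Proposition \ref{koszul} and Lemma \ref{LP}, such a complex is $\preceq(\ell,\Delta+k\gamma+i\lambda)$ with
\[\ell=(k+i)(\delta-1)+i(r-1)-2\delta i=k(\delta-1)+i(r-2-\delta).\]
This proves (1) for $\delta\geq2$. For $\delta=1$, Lemma \ref{one} allows us to take $\ell=i(r-4)$.

(2) On $C_\delta$ we have $a+i=v+|\nu|\leq v$, so the restriction $i\leq v$ removes no terms. The terms with $a+i>0$ form a subcomplex. Filtered by $|\nu|$, it has exact $\kappa$-complexes as graded pieces, so it contributes no cohomology. The quotient is $\bigoplus_{|\nu|=-v}S^kE\{e(\nu)\}$ with zero differential, and $e(0,\dots,0,-v)=0$.

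(3) On $C_0$ we have $|\nu|\geq\delta$. For fixed $\nu$, the $\kappa$-complex
\[V^{|\nu|,v}\to V^{|\nu|+1,v-1}\to\dots\to V^{|\nu|+v,0}\to0\]
is exact except at its first term. The kernels at the first terms are preserved by the $\psi_t$. After the shift they form a subcomplex $C'$ of $C_0[\delta]$, and the quotient contributes no cohomology by (A). The summand of $C'$ indexed by $\nu$ has degree $\sum(\nu_t-1)$ and weight
\[v\delta+\binom{\delta+1}2+\sum t(\nu_t-1).\]
As all $\nu_t\geq1$, this gives the bound on the order.

The assertions for $v=0$ are clear from these descriptions.
\end{proof}

The next lemma converts each further factor $\det E$ into a gain of $\binom{\delta+1}2$ in the order. It does not change $k$ or the bound on $s$, so it can be iterated.

\begin{lemma}\label{multiplier}
There is a complex $G\preceq(0,\Delta)$ of order $\geq\binom{\delta+1}2$ with the following property. If $D\preceq(0,\eta)$, the class $M-\Delta-k\gamma-\eta$ is ample on $X$, and $s>k(\delta-1)$, then there is an injection
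\[H^{p,q}(X,S^kE\ts D\ts M)\hookrightarrow H^{p,q}(X,S^kE\ts G\ts D\ts M).\]
\end{lemma}

\begin{proof}
Take $v=0$, and write $C_j(k)$ and $Z_j(k)$ to show the dependence on $k$. Put $G=C_0(0)[\delta]$. Its order is given by Lemma \ref{CZ}(3). We have $C_\delta(0)=\sO_X\preceq(0,\Delta)$, and $Z_j(0)\preceq(0,\Delta)$ by Lemma \ref{CZ}(1). Descending induction with \eqref{CZC} gives $C_j(0)\preceq(\delta-j,\Delta)$. Hence $G\preceq(0,\Delta)$.

Multiplication in $S^\bullet E$ defines morphisms
\[S^kE\ts Z_j(0)\to Z_j(k),\qquad S^kE\ts C_j(0)\to C_j(k).\]
They are compatible with \eqref{CZC}, and the second is the identity for $j=\delta$. By naturality of the connecting maps, the map $\beta$ for $C_\bullet(k)\ts D\ts M$ factors as
\begin{align*}
H^{p,q}(X,S^kE\ts D\ts M)&\to H^{p,q}(X,S^kE\ts G\ts D\ts M)\\
&\to H^{p,q}(X,C_0(k)[\delta]\ts D\ts M).
\end{align*}
By Lemma \ref{CZ}(1), $\beta$ is injective. Hence so is the first arrow.
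\end{proof}

We can now prove Theorem \ref{main} in a more general form.

\begin{theorem}\label{general}
Let $E\la\gamma\ra$ and $E^*\la\gamma'\ra$ be nef, and let $u\geq1$ and $v\geq0$ be integers. Let $M$ be a line bundle such that
\[M-k\gamma-u\Delta-v\lambda\]
is ample. Then $H^{p,q}(X,S^kE\ts M)=0$ if $s>k(r-1)$, or if condition \textup{(a)} or \textup{(b)} of Theorem \ref{main} holds for some $\delta\geq1$.
\end{theorem}

\begin{proof}
The case $s>k(r-1)$ is Lemma \ref{LP}. In the other cases $s>k(\delta-1)$, so we may assume $\delta\leq r-1$. Put $D=G^{\ts(u-1)}$. Then $D\preceq(0,(u-1)\Delta)$, and $D$ has order $\geq(u-1)\binom{\delta+1}2$. By $u-1$ applications of Lemma \ref{multiplier}, it suffices to show that
\begin{equation}\label{goal}
H^{p,q}(X,S^kE\ts D\ts M)=0 .
\end{equation}

\emph{Case} (a). By Lemma \ref{CZ} and \eqref{beta}, the group in \eqref{goal} injects into $H^{p,q}(X,C'\ts D\ts M)$. The complex $C'\ts D\ts M$ has order $\geq N_\delta>c$, so this group is zero by (C).

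\emph{Case} (b). For $j\geq1$ and $k\geq 0$ consider the complex
\[\bigoplus_{a,i\geq0}V^{a,i}\{j(a+i)\},\qquad d=\kappa+\psi_j.\]
As in Lemma \ref{CZ}(2), the terms with $a+i>0$ contribute no cohomology, and the quotient by them is $S^kE$. On the other hand, the filtration by $i$ has graded pieces
\begin{equation}\label{taylor}
(K_j(E,k+i)\ts S^iE^*)\{ji\},\qquad i\geq0.
\end{equation}
So if a tensor product with a factor $S^kE$ has nonzero $H^{p,q}$, we can replace that factor by one of the complexes \eqref{taylor} and keep $H^{p,q}$ nonzero. The same holds with $E$ and $E^*$ exchanged.

Put $l=\lceil(r-\delta)/2\rceil$ and $j_t=\delta+2t-2$. Let $E_t=E$ for odd $t$ and $E_t=E^*$ for even $t$. Suppose that \eqref{goal} fails. Making the replacement $l$ times, with $j=j_1,\dots,j_l$, we find integers $i_0=k$ and $i_1,\dots,i_l\geq0$ such that $H^{p,q}(X,R\ts D\ts M)\neq0$, where
\[
R=\Big(\bigotimes_{t=1}^lK_{j_t}(E_t,\,i_{t-1}+i_t)\ts S^{i_l}E_{l+1}\Big)\Big\{\sum_{t=1}^lj_ti_t\Big\}.
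\]

Put $w=i_1+\dots+i_l$. The complex $R$ has order $\geq\delta w$, so (C) gives
\[\delta w+(u-1)\binom{\delta+1}2\leq c<N_\delta-\frac{\delta r^2}4.\]
Thus $w<v+(\delta+1)/2-r^2/4$. Since $\lfloor l/2\rfloor\leq(r-\delta+1)/4$ and $r\geq2$,
\[
w+r\lfloor l/2\rfloor<v+\frac{\delta+1}2-\frac{r(\delta-1)}4\leq v+1 .
\]
The left side is an integer, so it is at most $v$.

By Proposition \ref{koszul} and Lemma \ref{LP}, we have $R\preceq(\ell,\eta)$ with
\begin{align*}
\ell&=\sum_{t=1}^l(j_t-1)(i_{t-1}+i_t)+(r-1)i_l-2\sum_{t=1}^lj_ti_t\\
&=k(\delta-1)+(r-\delta-2l)\,i_l\ \leq\ k(\delta-1),\\
\eta&=k\gamma+w\lambda+\lceil l/2\rceil\Delta+\lfloor l/2\rfloor\Delta'\\
&=k\gamma+\big(w+r\lfloor l/2\rfloor\big)\lambda+\big(\lceil l/2\rceil-\lfloor l/2\rfloor\big)\Delta .
\end{align*}
Hence $R\ts D\preceq(k(\delta-1),\,k\gamma+u\Delta+v\lambda)$. As $s>k(\delta-1)$, it follows that $H^{p,q}(X,R\ts D\ts M)=0$, a contradiction.
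\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma=-\eps_1L$, $\gamma'=\eps_2L$ and $M=(\det E)^u\ts L^m$. Then
\[M-k\gamma-u\Delta-v\lambda=\big(m+(ur+k)\eps_1-v(\eps_2-\eps_1)\big)L\]
is ample by \eqref{hyp}, and Theorem \ref{general} applies. Its conditions are symmetric in $p$ and $q$.

For the last assertion, let $s>0$ and $(c,s)\notin\Sigma$, and put $\delta=\lceil s/k\rceil$. If $\delta\geq r$, then $s>k(r-1)$. Otherwise $k(\delta-1)<s\leq k\delta$ forces $c<N_\delta$, and (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
If $E$ is nef and $L$ is ample, take $\gamma=0$. If $E$ is ample and $L$ is nef, take for $-\gamma$ a small ample class. In both cases $E\la\gamma\ra$ is nef. Let $\gamma'$ be any class with $E^*\la\gamma'\ra$ nef. For $M=(\det E)^m\ts L$, the class
\[M-k\gamma-m\Delta=L-(k+mr)\gamma\]
is ample. So Theorem \ref{general}, with $u=m$ and $v=0$, gives the vanishing. If $s>0$ and none of the conditions holds, then $(c,s)\in\Sigma$ as in the previous proof. The converse therefore follows from Theorem \ref{sharp}, which is proved below; the power of $L$ occurring there is positive by \eqref{hyp}.
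\end{proof}

\section{Examples}

We use Bott's theorem \cite{Bo} in the following form. Let $\varrho$ be half the sum of the positive roots. If an irreducible homogeneous bundle has highest weight $\chi$ and $\chi+\varrho$ is regular, then the bundle has nonzero cohomology in the degree equal to the number of positive roots that pair negatively with $\chi+\varrho$. Our convention is that dominant weights correspond to globally generated bundles.

\begin{example}\label{grass}
Let $c\geq0$ and $1\leq s\leq k'$ be integers, and put $d=s+2c$. Let $X_0$ be the Grassmannian of rank two quotients of $\C^{d+2}$. It has dimension $2d$. Let $Q$ and $U$ be the tautological quotient and subbundle, and put $\sO(1)=\det Q$. We claim that
\begin{equation}\label{nonzero}
H^{2d-c,\,d-c}\big(X_0,S^{k'}Q\ts\sO(c+1)\big)\neq0 .
\end{equation}

Since $\Omega^1=Q^*\ts U$, Cauchy's formula shows that $\Omega^{2d-c}$ has the direct summand $S_{(d,d-c)}Q^*\ts S_{(2^{d-c},1^c)}U$. So $\Omega^{2d-c}\ts S^{k'}Q\ts\sO(c+1)$ has an irreducible summand of highest weight
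\[(k'+2c+1-d,\ c+1-d;\ 2^{d-c},1^c).\]
Adding $\varrho=(d+1,d,\dots,0)$, we get
\[(k'+2c+2,\ c+1;\ d+1,\dots,c+2,\ c,\dots,1).\]
The first entry is at least $d+2$, so all entries are distinct. The only inversions are between $c+1$ and the $d-c$ entries $d+1,\dots,c+2$. This proves \eqref{nonzero}.
\end{example}

The symmetric powers of this rank two bundle produce all the steps of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $1\leq j\leq r-1$ with $c\geq N_j$ and $s\leq jk$. Here $p=n-c$ and $q=s+c$, so $d=s+2c=n-(p-q)$ satisfies $2d\leq n$. Let $X_0$ be as in Example \ref{grass}. Let $A$ be an abelian variety of dimension $n-2d$, possibly a point, with an ample line bundle $B$. Put
\begin{gather*}
X=X_0\times A,\qquad E=S^jQ\oplus\sO^{\oplus(r-1-j)},\qquad L=\sO(1)\boxtimes B,\\
m=c+1-u\binom{j+1}2 .
\end{gather*}
The bundle $E$ is globally generated. The quotient metric on $Q$ is Griffiths-semi-positive, so its curvature is bounded above by its trace. Hence $E$ is strictly $(0,j)$-bounded by $L$. The inequality $c\geq N_j$ says that $m>vj$, which is \eqref{hyp}.

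Since $\det E=\sO\big(\binom{j+1}2\big)$, the bundle $S^kE\ts(\det E)^u\ts L^m$ has the direct summand
\[\big(S^{jk}Q\ts\sO(c+1)\big)\boxtimes B^m.\]
Now apply \eqref{nonzero} with $k'=jk$, the non-vanishing of $H^{n-2d,0}(A,B^m)$, and the K\"unneth formula.
\end{proof}

Finally we show that the term $v(r-4)^+$ in Theorem \ref{main} cannot be dropped in any rank $r\geq5$.

\begin{example}\label{spinor}
Let $r\geq5$ and $k\geq r-4$. Let $X$ be the spinor variety, that is, one family of maximal isotropic subspaces of $\C^{2r}$. It has dimension $n=\binom r2$. Let $Q$ be the dual of the tautological subbundle and $L$ the ample generator of the Picard group. Then
\[\det Q=L^2,\qquad TX=\Lambda^2Q,\qquad K_X=L^{2-2r}.\]
The highest weights of $Q$ and $L$ are $(1,0,\dots,0)$ and $(\frac12,\dots,\frac12)$.

Put $E=Q^*\ts L$, so that $\det E=L^{r-2}$. Its highest weight $(\frac12,\dots,\frac12,-\frac12)$ is dominant. Thus $E$ and $E^*\ts L=Q$ are irreducible and globally generated. Their invariant metrics are quotient metrics, hence Griffiths-semi-positive. So $E$ is strictly $(0,1)$-bounded by $L$.

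With $\tau=(k-r+2)/2\geq-1$, we have
\[\Omega^{n-1}\ts S^kE\ts\det E\ts L^2=\Lambda^2Q\ts S^kQ^*\ts L^{2\tau}.\]
This bundle has a summand of highest weight $(1,1,0,\dots,0,-k)+(\tau,\dots,\tau)$. Adding $\varrho=(r-1,\dots,0)$, we get
\[\big(\tau+r,\ \tau+r-1,\ \tau+r-3,\dots,\tau+1,\ -(\tau+r-2)\big).\]
The entries have distinct absolute values, so this weight is regular. The positive roots that pair negatively with it are $e_i+e_r$ for $3\leq i\leq r-1$. Therefore
\[H^{n-1,\,r-3}(X,S^kE\ts\det E\ts L^2)\neq0 .\]

Here \eqref{hyp} holds with $u=v=1$ and $m=2$. The point $(c,s)=(1,r-4)$ lies outside $\Sigma$, because $N_1=2$. So for $u=v=\delta=1$ and $k\geq r-4$, the bound $s>r-4$ in Theorem \ref{main}(a) is optimal. In particular, four is the largest rank in which vanishing holds on the whole complement of the staircase for all bounded bundles.
\end{example}

\end{document}
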